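\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\Z{\mathbb Z}
\def\cE{\mathcal E}
\def\Da{\Delta_1}
\def\Db{\Delta_2}
\def\ep{\varepsilon}
\def\stab{\mathcal X_{\rm stab}}
\def\Vs{V^\star}
\def\Gs{\Gamma^\star}
\def\ls{\ell^\star}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\title{Kawasaki dynamics with two types of particles:\\ the depth of the deepest well}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a two-dimensional lattice gas with two types of particles, evolving under Kawasaki dynamics in a box with an open boundary. Neighbors of different types have binding energy $-U$, and the activation energies are $\Da\le\Db$, with $\ep=4U-\Da-\Db>0$. Let $\Vs$ be the largest stability level of a configuration that is neither empty nor stable. Den Hollander, Nardi and Troiani proved that $\Vs\le 10U-\Da$ when $\Db-\Da>2U$. They conjectured that, throughout the proper metastable region, $\Vs$ is smaller than the nucleation barrier $\Gs$.

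For $\Db-\Da>2U$ we prove that $\Vs\le 12U-2\Db$, with equality in large boxes when $2\Db-\Da\le7U$. In the range of equality, $\Vs<\Gs$ holds if and only if $5\ep<2\Da$, so the conjecture is false. We also treat the regime $U<\Da<2U$, where droplets are octagonal. There we show that for small $\ep$ the conjectured inequality does hold, because $\Vs$ is at most an absolute constant times $U$, whatever the size of the box.
\end{abstract}

\section{Introduction}

Section~\ref{s:model} describes the lattice gas and Section~\ref{s:not} fixes the notation. The results are in Section~\ref{s:main}, and Section~\ref{s:disc} comments on them.

\subsection{The lattice gas and its dynamics}\label{s:model}

Let $\Lambda\subset\Z^2$ be the rhombus-shaped box of size $L$ specified in Section~\ref{s:coord}. Write $\partial^-\Lambda$ for the set of its sites with a neighbor outside $\Lambda$, and $\Lambda^-=\Lambda\setminus\partial^-\Lambda$. In a configuration $\eta\in\{0,1,2\}^\Lambda$, each site is empty or carries a particle of type 1 or 2. A \emph{bond} is a pair of neighboring sites of $\Lambda^-$ that carry particles of different types. If $\eta$ has $n_i$ particles of type $i$ and $n_b$ bonds, then its energy is
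\begin{equation}
H(\eta)=\Da n_1+\Db n_2-Un_b,\qquad U>0,\quad 0<\Da\le\Db .
\end{equation}
An allowed move is a hop of a particle to an empty neighboring site, or the creation or annihilation of a particle in $\partial^-\Lambda$. Kawasaki dynamics performs the allowed move $\eta\to\eta'$ at rate $e^{-\beta[H(\eta')-H(\eta)]_+}$. Two particles cannot swap places. This is the model of den Hollander, Nardi and Troiani \cite{I,II}. Throughout,
\begin{equation}
\ep=4U-\Da-\Db>0,\qquad \ls=\lceil \Da/\ep\rceil,\qquad L>2\ls .
\end{equation}

\subsection{Notation}\label{s:not}

\begin{definition}
(a) $\Box$ is the empty configuration, $\stab$ is the set of minimizers of $H$, and $\boxplus$ is the pair of full checkerboards described in Section~\ref{s:coord}.\\
(b) The level of a path of allowed moves is the largest energy on it. The communication height $\Phi(\eta,\eta')$ is the smallest level of a path from $\eta$ to $\eta'$.\\
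(c) The stability level of $\eta$ is $V_\eta=\min\{\Phi(\eta,\xi)\colon H(\xi)<H(\eta)\}-H(\eta)$, with $V_\eta=\infty$ on $\stab$. The metastable configurations are those that maximize $V_\eta$ outside $\stab$.\\
(d) $\Gs=\min_{\eta\in\stab}\Phi(\Box,\eta)$ and $\Vs=\max\{V_\eta\colon\eta\notin\{\Box\}\cup\stab\}$.
\end{definition}

The description of nucleation in \cite{I} is conditional on three hypotheses. The first identifies $\stab$ and the third concerns the shape of the critical droplets. The second says that there are no deep wells:
\begin{itemize}
\item[(H2)] $\Vs<\Gs$.
\end{itemize}
It implies that $\Box$ is the only metastable configuration and that $V_\Box=\Gs$ \cite[Lemma 1.2]{II}. In \cite[Section 1.5]{I} all three hypotheses are conjectured to hold whenever $\ep>0$ and $\Db\ge U$.

\subsection{Main theorems}\label{s:main}

The analysis in \cite{II} is restricted to the region
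\begin{equation}\label{R}
0<\Da<U,\qquad \Db-\Da>2U,\qquad \ep>0 .
\end{equation}
There it is shown that $\stab=\boxplus$, that $\Vs\le10U-\Da$, and that for $\ls\ge2$
\begin{equation}\label{gam}
\Gs=\gamma(\ls),\qquad \gamma(\ell)=4U+2\ell\Da-[\ell(\ell-1)+2]\ep
\end{equation}
\cite[Theorems 1.3--1.5]{II}. We use the first and the last of these facts.

\begin{theorem}\label{T1}
Subject to \eqref{R}, $\Vs\le 12U-2\Db$.
\end{theorem}

\begin{theorem}\label{T2}
Subject to \eqref{R}, for all sufficiently large $L$,
\[
\Vs\ge\min\{12U-2\Db,\;19U+\Da-4\Db\}.
\]
In particular, $\Vs=12U-2\Db$ when $2\Db-\Da\le7U$.
\end{theorem}

\begin{corollary}\label{Cor}
Subject to \eqref{R}, {\rm(H2)} holds when $5\ep<2\Da$, and hence whenever $\ls\ge4$. If $2\Db-\Da\le7U$ and $L$ is large, then {\rm(H2)} holds if and only if $5\ep<2\Da$.
\end{corollary}

\begin{proof}
Put $K=12U-2\Db=4U+2\Da+2\ep$. Since $\gamma(\ell+1)-\gamma(\ell)=2(\Da-\ell\ep)$, the function $\gamma$ is maximal at $\ls$. Moreover, $\gamma(3)-K=4\Da-10\ep$. So $\Gs>K$ when $5\ep<2\Da$. If $5\ep\ge2\Da$, then $\ls\le3$, $\gamma(3)\le K$ and $\gamma(2)-K=2\Da-6\ep<0$. For $\ls=1$, the reference path of \cite[Section 4.1]{II}, which adds one tile at a time, has level at most $\Db+2\Da<K$. Thus $\Gs\le K$ when $5\ep\ge2\Da$. Now apply Theorems~\ref{T1}--\ref{T2}.
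\end{proof}

Our last theorem concerns a region disjoint from \eqref{R}.

\begin{theorem}\label{T3}
There are absolute constants $\kappa,C>0$ such that, if
\begin{equation}\label{O}
0<\ep\le\kappa\min\{\Da-U,\;\Db-2U\},
\end{equation}
then
\[
\Vs\le CU<\frac{U^2}{2\ep}-\frac\ep2\le\Gs .
\]
In particular, {\rm(H2)} holds. A stable configuration is obtained from a full checkerboard by cutting off its four corners at depth $\lceil(\Da-U)/\ep\rceil$.
\end{theorem}

\subsection{Discussion}\label{s:disc}

{\bf 1.} The value $12U-2\Db$ is the cost of transport through a checkerboard. Two adjacent vacancies of type 2 cost $2(4U-\Db)$, and together they can move over a barrier $4U$. The barrier for the single vacancy used in \cite{II} is $6U$. Theorem~\ref{T1} says that the pair suffices to repair any configuration. Theorem~\ref{T2} says that, when $2\Db-\Da\le7U$, nothing cheaper reaches the center of the box.

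\medskip\noindent
{\bf 2.} Theorem~\ref{T1} lowers the bound of \cite{II} by more than $2U$ everywhere in \eqref{R}, and it is sharp on $11/12$ of the area of that region. The sufficient condition $\Gs>10U-\Da$ for (H2) in \cite{II} forces $\ls$ to be at least of order $U/\Da$. Corollary~\ref{Cor} needs only $\ls\ge4$. This is also the range in which the critical droplets are analyzed in \cite{III}, for a Hamiltonian with a wider non-interacting boundary layer.

\medskip\noindent
{\bf 3.} Corollary~\ref{Cor} disproves the conjecture in \cite{I}. For example, $U=1$, $\Da=0.6$, $\Db=3.15$ give $\ls=3$, $\Gs=5.6$ and, in a large box, $\Vs=5.7$. The empty box is then not metastable. Theorem~\ref{T2} also shows that the bound $4U+\Da$, put forward as a target in \cite[Section 1.4]{II}, cannot hold when $2\Db-\Da\le7U$. These are statements about the energy landscape. We make no claim about the nucleation time from $\Box$ when (H2) fails.

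\medskip\noindent
{\bf 4.} Corollary~\ref{Cor} and Theorem~\ref{T3} together give (H2) for every $\Da\in(0,2U)\setminus\{U\}$ and all small $\ep$. For $\Da>U$ a change of droplet shape is anticipated in \cite{II}, but we know of no earlier bound on $\Vs$. Octagonal droplets also occur for Glauber dynamics with next-nearest-neighbor interaction \cite{KO}. The difficulty here is that octagons of opposite parity can block each other's growth. We use Euler's formula to find at most four of them that can move together.

\medskip\noindent
{\bf 5.} We do not determine $\Vs$ in the corner $2\Db-\Da>7U$ of \eqref{R}, where our two bounds differ by less than $U$. We do not optimize $C$, and we do not decide (H2) outside \eqref{R} and \eqref{O}.

\medskip\noindent
{\bf 6.} Dual coordinates, the completion of tiles, the sliding of bars and the rotation of a vacancy around a plaquette come from \cite{II}. Transport by a small group of vacancies is a familiar device for kinetically constrained lattice gases (see \cite{Sh}). The induction in Section~\ref{s:box} is modeled on arguments for the East model and its relatives \cite{CDG,Ma}.

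\medskip\noindent
{\bf Outline.} Section~\ref{s:prep} collects definitions and four lemmas on transport. Sections~\ref{s:up}, \ref{s:low} and \ref{s:oct} prove Theorems~\ref{T1}, \ref{T2} and \ref{T3}. These three sections can be read independently.

\section{Coordinates, definitions and transport}\label{s:prep}

Sections~\ref{s:coord}--\ref{s:def} set up the geometry. Section~\ref{s:trans} bounds the cost of adding or removing a particle that has no empty path to the boundary.

\subsection{Coordinates}\label{s:coord}

We use the dual coordinates $u_1=(x_1-x_2)/2$, $u_2=(x_1+x_2)/2$. The sites then form two sublattices, $\Z^2$ and $(\Z+\frac12)^2$, and neighbors differ by $(\pm\frac12,\pm\frac12)$. Distances, rows and compass directions refer to these coordinates, and $u_2$ is the \emph{height}.

The sets $\Lambda$ and $\Lambda^-$ consist of the sites in $[-\frac12,L+1]^2$ and $[0,L+\frac12]^2$. The sides of the latter square are the \emph{walls}. The two configurations in $\boxplus$ fill $S_+=[0,L]^2$ and $S_-=[\frac12,L+\frac12]^2$, with type 1 on the sublattice of the corners of the square and type 2 on the other sublattice.

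\subsection{Definitions}\label{s:def}

{\bf 1.} $\xi-X$ is the configuration $\xi$ with the sites in $X$ emptied. A particle is \emph{free} if it has no bond and \emph{saturated} if it has four. It \emph{walks} when it hops along a path of empty sites. We abbreviate
\[
\theta=4U-\Db=\Da+\ep,\qquad \delta=\Da+\tfrac12\ep .
\]
Removing a particle of type 2 raises the energy by at most $\theta$. The inequality $\Db-\Da>2U$ is equivalent to $\theta+\Da<2U$, and to $\delta<U$.

\medskip\noindent
{\bf 2.} A \emph{cell} is a site viewed as the unit square centered at it. Its four neighbors are its \emph{corners}. It is \emph{complete} if it carries type 2 and its corners carry type 1.

\medskip\noindent
{\bf 3.} A site is \emph{outer} if it is joined to $\partial^-\Lambda$ by a lattice path that carries no particle of type 2, endpoints included. It is \emph{lattice-connecting} if it is joined to $\partial^-\Lambda$ by a path whose other sites are empty.

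\medskip\noindent
{\bf 4.} A \emph{door} is a particle of type 2 bonded to a lattice-connecting particle of type 1 that has no other bond, called its \emph{tip}. Two particles of type 2 are \emph{linked} if they have a common outer neighbor of type 1. A particle of type 2 is \emph{removable} if a sequence of links, possibly empty, joins it to a door.

\subsection{Four lemmas on transport}\label{s:trans}

In this subsection \eqref{R} is assumed and $\xi$ has no particle in $\partial^-\Lambda$.

\begin{lemma}\label{LA}
If an outer site $x$ carries a particle of type 1 with $k$ bonds, then
\[
\Phi(\xi,\xi-x)\le H(\xi)+\max\{4,k+2\}U-\Da=H(\xi-x)+\max\{4-k,2\}U .
\]
\end{lemma}

\begin{proof}
Take a self-avoiding path from $\partial^-\Lambda$ to $x$ without type 2, and let $p_1,\dots,p_j=x$ be its occupied sites. Each $p_i$ with $i<j$ has two neighbors on the path, so it has at most two bonds. Walk the particle at $p_1$ out of $\Lambda$, at level at most $H(\xi)+3U$. Then walk the particle at $p_{i+1}$ to $p_i$, for $i=1,2,\dots$. During this walk one particle is absent, and only the bonds of $\xi$ at $p_i$ and $p_{i+1}$ can be missing.
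\end{proof}

\begin{lemma}\label{LB}
Let a site $x$ carry type 1 and have neighbors $w,y,z\in\Lambda^-$, where $w$ carries type 2 and $y,z$ are empty. Let $\xi'$ be obtained by moving the particle at $w$ to $z$. Then
\[
\Phi(\xi,\xi')\le\max\{H(\xi)+4U,\;H(\xi')+2U\}.
\]
\end{lemma}

\begin{proof}
Perform the hops $x\to y$, $w\to x$, $x\to z$, $y\to x$. After the first, at most two bonds of $\xi$ are missing. After the second, at most five are missing and one is new. After the third, at most two bonds of $\xi'$ are missing.
\end{proof}

We call this sequence the \emph{jump} from $w$ to $z$ \emph{via} $x$ \emph{using} $y$.

\begin{lemma}\label{LC}
If $w$ is removable, then $\Phi(\xi,\xi-w)\le H(\xi)+4U+\theta$.
\end{lemma}

\begin{proof}
If $w$ is a door, walk the tip out, walk $w$ out, and bring the tip back. The level is at most $H(\xi)+4U$.

It remains to go from $\xi-w'$ to $\xi-w$ when $w'$ and $w$ are linked through $x$. Both configurations have energy at most $H(\xi)+\theta$. The site $x$ has a neighbor $y$ that is outer in $\xi$. If $y\in\Lambda^-$ is empty, use Lemma~\ref{LB}. Otherwise, remove the particle at $x$ by Lemma~\ref{LA} with $k\le2$, perform $w\to x\to w'$, and restore $x$. During the two hops at most nine bonds of $\xi$ are missing, and at most eight if $y\notin\Lambda^-$. If $y$ carries type 1, then one new bond is present while the moving particle is at $x$. So the hops have level at most $H(\xi)+8U-\Db-\Da<H(\xi)+4U+\theta$.
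\end{proof}

\begin{lemma}\label{LE}
Let $c$ be an outer cell with all corners in $\Lambda^-$. Suppose that three corners carry type 1, and let $v$ be the fourth. Let $\xi'$ be obtained by making $c$ complete. Suppose that $v$ is outer in $\xi'$ and, unless $\xi(v)=2$, that $c$ is removable in $\xi'$. Then $H(\xi')\le H(\xi)$ and $\Phi(\xi,\xi')\le H(\xi)+4U+\theta$. If $\xi(v)\ne2$, then
\[
H(\xi')\le H(\xi)-\ep-\Da 1_{\{\xi(c)=1\}}.
\]
\end{lemma}

\begin{proof}
First empty $c$, using Lemma~\ref{LA}. If $\xi(v)=2$, this costs at most $U-\Da$. The hop $v\to c$ loses at most three bonds and creates three. Adding type 1 at $v$, by Lemma~\ref{LA} with $k\ge1$, gains at least $U-\Da$.

If $\xi(v)\ne2$, a particle at $c$ is free and its removal gains $\Da$. Add type 1 at $v$ if $v$ is empty. We are now at $\xi'-c$, whose energy is $H(\xi')+\theta$, and Lemma~\ref{LC} leads to $\xi'$.
\end{proof}

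\section{Proof of Theorem~\ref{T1}: upper bound on $\Vs$}\label{s:up}

Put $K=4U+2\theta=12U-2\Db$. Let $\eta\ne\Box$ have $V_\eta>K$, and put $H_0=H(\eta)$. A \emph{trap} is a configuration with energy $H_0$ and stability level larger than $K$. A path of level at most $H_0+K$ that starts in a trap cannot reach an energy below $H_0$. If it ends at energy $H_0$, then it ends in a trap. All paths in this section have level at most $H_0+K$.

We show that a configuration in $\boxplus$ is a trap. Since $\stab=\boxplus$, this gives $\eta\in\stab$ and proves the theorem. Section~\ref{s:frame} finds a trap whose outermost layer is that of $\boxplus$. Sections~\ref{s:point}--\ref{s:void} repair its interior.

\subsection{Building a frame}\label{s:frame}

\begin{lemma}\label{LD}
In a trap:\\
(a) $\partial^-\Lambda$ is empty and no particle of type 2 lies on a wall.\\
(b) An outer site of $\Lambda^-$ carries type 1 if and only if it has a neighbor of type 2.\\
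(c) Every removable particle is saturated.
\end{lemma}

\begin{proof}
(a) A particle on a wall has at most two bonds and can leave directly, and $\Db>2U$.

(b) Otherwise, adding or removing a particle by Lemma~\ref{LA} lowers the energy.

(c) Let $w$ be removable and not saturated in the trap $\xi$. Remove it by Lemma~\ref{LC}, at a cost of at most $\theta-U$. The site $w$ is now outer. If it has a neighbor of type 2, add type 1 at $w$. The energy is then at most $H_0+\theta+\Da-2U<H_0$. Otherwise $w$ has an empty neighbor $v$, which by (b) is not outer in $\xi$. Hence $w$ is still removable when type 1 is put at $v$. Add this particle, and restore $w$ by Lemma~\ref{LC}. The energy is at most $H_0+\Da-U<H_0$.
\end{proof}

A configuration is \emph{framed} if, for $R=S_+$ or $R=S_-$, it is empty outside $R$ and the cells of $R$ along the boundary of $R$ are complete.

\begin{proposition}\label{Pframe}
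There is a framed trap.
\end{proposition}

\begin{proof}
A \emph{component} is a maximal set of cells of type 2 that is connected through common corners. By Lemma~\ref{LD}, $\eta$ contains type 2. Choose a trap $\xi$ and a component $P$ containing a highest particle of type 2, with $|P|$ as large as possible. Let $h$ be the height of that particle. By Lemma~\ref{LD}(b), all sites at height at least $h+1$ are empty. So the westernmost cell of $P$ at height $h$ is a door, with its north-west corner as tip.

\step{Step 1. The outer contour of $P$ is a rectangle.}
Each edge of this contour separates an inner cell, in $P$, from an exterior cell, which carries no type 2. Follow the contour from the tip. Suppose that the initial point of an edge is an outer site of type 1. Then the inner cell is linked or equal to the previous one, so it is removable and hence saturated. The final point of the edge therefore carries type 1, and it is outer through the exterior cell. By induction, all points of the contour are outer and carry type 1, and all inner cells are removable.

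If the contour has a concave corner, then the exterior cell $c$ in that corner has three corners of type 1. Let $\xi'$ be obtained by completing $c$. The outer contour of $P\cup\{c\}$ passes along $c$ and through its fourth corner. All its points carry type 1 in $\xi'$. No exterior cell carries type 2, because each of them shares a corner with a cell of $P$. Since $c$ is not higher than $h$, the westernmost highest cell is again a door. So the induction above shows that Lemma~\ref{LE} applies. It yields a trap with a larger component, a contradiction.

Thus the contour bounds a rectangle $R$. The cells of $R$ along its boundary are complete. The cells in the ring around $R$, including the four diagonal ones, carry no type 2.

\step{Step 2. Peeling.}
Consider the north, west or east side of $R$, of length $n$. Starting from a northern corner, walk out the $n+1$ particles on this side and the $n$ cells along it, alternately. Each of the first $n$ pairs has at most four bonds, and the last particle is free. So the energy changes by at most $n\ep-\Da$, at level at most $H_0+(n-1)\ep+4U-\Da$. It follows that $n\ep\ge\Da$ for both side lengths of $R$.

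Call a side \emph{open} if its outward translate by one unit lies in $\Lambda^-$. If the north side were open, the reverse of peeling would add a row without raising the energy, at level at most $H_0+4U$. So the north side is not open.

\step{Step 3. The layer outside an open side.}
Let $u_0,\dots,u_n$ be the sites on an open side and $v_0,\dots,v_n$ their outward translates. Let $c_i$ be the cell with corners $u_{i-1},u_i,v_{i-1},v_i$, and let $c_0,c_{n+1}$ be the diagonal cells at the two ends.

We will complete cells $c_i$ so that the completed ones form an interval. Consider the closed lattice path that alternates between the boundary of $R$ and the adjacent ring cells. The part of it outside the interval is connected, carries no type 2, and contains a northern corner of $R$ that is still the tip of a door. So the end cells of the interval are removable, and the neighboring ring cells and the $v_i$ adjacent to them are outer. Lemma~\ref{LE} therefore applies at each step. In particular, no $v_i$ carries type 1, since otherwise $P$ could be enlarged.

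We claim that if $v_n$ is empty, then:
\begin{itemize}
\item[$(*)$] The sites $v_i$ of type 2 are $v_0,\dots,v_{k-1}$, for some $k\ge1$ with $(n-k)\ep<\Da$. Moreover, $c_0$ carries a particle of type 1 with at least two bonds.
\end{itemize}
To see this, add type 1 at $v_n$ and complete $c_n,\dots,c_1$ in this order. The level is at most $H_0+\Da+4U+\theta\le H_0+K$. Since $P$ grows, the final energy must exceed $H_0$. We paid $\Da$, and we gain $\ep$ for each empty $v_i$ with $i<n$. If some $v_i$ carries type 2 and $v_{i-1}$ is empty, then $c_i$ carries type 1 by Lemma~\ref{LD}(b), and we gain $\Da$ as well. This is impossible, so the sites of type 2 form an initial segment, of a length $k$ with $(n-k)\ep<\Da$. By Step 2, $k\ge1$. So $c_0$ carries type 1. If it had only one bond, it would be free at the end, and removing it would gain $\Da$. This proves $(*)$.

\step{Step 4. No side is open.}
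Suppose that the west or the east side is open. Number it from south to north. Then $v_n$ has height $h+\frac12$ and is empty, so $(*)$ holds. The second bond of $c_0$ shows that the south side is open too.

We show that the site $v_0'$ one unit south of $u_0$ does not carry type 2. Suppose it does, and let $a_1,\dots,a_n$ be the cells of $R$ along our side. By Lemma~\ref{LD}(b), type 1 occupies $c_0,\dots,c_k$ and the ring cell south of $a_1$. So $u_0$, viewed as a cell, has three corners of type 1 and a fourth corner $a_1$ of type 2. Apply Lemma~\ref{LE} successively to the cells $u_0,\dots,u_{k-1}$, with fourth corners $a_1,\dots,a_k$. The sites involved are outer along the rest of the side. Then peel off $u_n,a_n,\dots,a_{k+1},u_k$ from the north. The energy changes by at most $(n-k)\ep-\Da<0$, a contradiction.

Finally, suppose that the south side is open. By what we just proved, an end of its translate can carry type 2 only if the vertical side at that end is not open. If neither vertical side is open, then $R$ has width $L$ and one end lies on a wall. So in all cases one end is empty, and $(*)$ applies. The other end then carries type 2, and the second bond of $c_0$ shows that the vertical side at that end is open. This is a contradiction.

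Hence no side is open and $R=S_\pm$. By Lemma~\ref{LD}, $\xi$ is empty outside $R$.
\end{proof}

\subsection{Removing point defects}\label{s:point}

Fix $R$, and order its $L^2$ cells row by row from the north, and within each row from the west. Let $\xi$ be a trap that is empty outside $R$. Suppose that its first incomplete cell $c$ is not on the boundary of $R$. Name the sites near $c$ as follows:
\[
\begin{array}{cccc}
d^+&&a^+&\\ &x^+&&\\ d&&a&\\ &x&&x'\\ e&&c&\\ &&&v
\end{array}
\]
The cells $d,a,e$ are complete, so $v$ is the only corner of $c$ that may lack type 1. Let $\xi'$ be obtained by completing $c$. For every $\zeta$ that is empty outside $R$ and complete in the rows above $c$,
\begin{equation}\label{shuttle}
\Phi(\zeta,\zeta-\{d,a\})\le H(\zeta)+K .
\end{equation}
Indeed, remove the top cells in the columns of $a$ and $d$ by Lemma~\ref{LC}. Then move this pair of vacancies down, with two jumps per row, each using the other vacancy.

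\begin{lemma}\label{Lpoint}
$(\xi(c),\xi(v))$ is $(0,0)$ or $(1,2)$.
\end{lemma}

\begin{proof}
One hop, which does not raise the energy, turns $(1,0)$ into $(0,1)$ and $(0,2)$ into $(2,0)$. In the four remaining cases $H(\xi')<H_0$, and we join $\xi$ to $\xi'$. Each path begins by going to $\xi-\{d,a\}$.

\step{Cases $(0,1)$ and $(1,1)$.}
The three cells $d,a,c$ lack type 2, and the energy is $H_0+2\theta$. A particle of type 1 in one of them can be moved to an adjacent empty one at barrier $2U$: push a common corner into the empty cell, and move the particle to that corner.

Perform the jumps $a^+\to d$, $d\to c$, $d^+\to d$, via $x^+,x,x^+$, all using $a$. If there is an extra particle of type 1, move it from $c$ to $a^+$ after the first jump, and to $a$ after the third. This shifts the whole pattern up by one row, at level at most $H_0+2\theta+4U$. Repeat until $d$ and $a$ are in the top row.

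Now remove the extra particle by Lemma~\ref{LA}, and fill the three cells by Lemma~\ref{LC}, in the order $d,c,a$. The level is at most $H(\xi')+3\theta+4U\le H_0+K$, because $H(\xi')\le H_0-\theta$.

\step{Case $(2,0)$.}
Here $H(\xi')\le H_0-U+\Da$. Jump from $c$ to $a$ using $d$, walk $x\to c\to v$, and walk $a\to x\to c$. This gives $\xi'-\{d,a,x\}$. To shift this pattern up, walk the particle at $x^+$ to $x$, and then the particles at $d^+,a^+$ to $d,a$.

From the walk $a\to x\to c$ on, at most $13$ bonds of $\xi'$ are missing. So the level is at most
\[
H(\xi')+13U-\Da-2\Db\le H_0+K .
\]
At the top, fill the three sites by Lemmas~\ref{LA} and \ref{LC}.

\step{Case $(2,2)$.}
Here $H(\xi')\le H_0+\theta+\Da-2U$. Jump from $c$ to $d$ using $a$, and perform $v\to c$. This gives $\xi'-\{a,v\}$, of energy at most $H_0+2\theta-U$. Next perform
\[
x\to a,\quad c\to x,\quad x'\to c,\quad a\to x',\quad x\to a,\quad c\to x .
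\]
The net numbers of bonds lost after these hops are at most $3,4,5,4,2,-1$, and we arrive at $\xi'-\{c,v\}$.

Move this pair of vacancies up along the zigzag path $v,c,x',a,\dots$, by walking each particle of the path two steps down. At most ten bonds of $\xi'$ are missing, so the level is at most $H(\xi')+6U+\ep\le H_0+K$. At the top, fill the two sites from outside.
\end{proof}

\subsection{Removing voids}\label{s:void}

Among the traps that are framed with square $R$, let $\xi$ have the longest initial segment of complete cells. Suppose that $\xi\notin\boxplus$, and keep the notation of Section~\ref{s:point}.

If $c$ and $v$ are empty, let $Z$ be the connected set of empty sites containing them. It is enclosed by the frame. A \emph{loose pair} is a particle $p$ of type 1 adjacent to $Z$, with at most two bonds, together with a particle $w$ of type 2 bonded to it. We require that $p$ and $w$ have at most four bonds altogether, and that neither is a cell, or a corner of a cell, that precedes $c$ or lies on the boundary of $R$. In case $(1,2)$ we count $p=c$, $w=v$ as a loose pair.

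\begin{lemma}\label{Lloose}
There is no loose pair.
\end{lemma}

\begin{proof}
Go to $\xi-\{d,a\}$, and count the net number of bonds lost from there on. Walk $p$ to $c$, perform $x\to a$ and $c\to x$, and walk $w$ to $c$. The count stays at most $4$ and ends at most $1$. Then perform
\[
x\to d,\quad c\to x,\quad x'\to c,\quad a\to x',\quad x\to a,\quad d\to x,\quad c\to v .
\]
The count is at most $3,3,4,3,2,0,0$. Jump from $a$ to $c$ using $d$, and fill $d$ and $a$ by \eqref{shuttle}. The net effect is that $p$ and $w$ have been moved to $v$ and $c$, without raising the energy. We obtain a framed trap with a longer initial segment, a contradiction.
\end{proof}

So $c$ and $v$ are empty. No particle of type 2 is adjacent to $Z$, since it could walk to $c$ and produce case $(2,0)$. No free particle of type 1 is adjacent to $Z$, since it could walk to $v$ and produce case $(0,1)$. The inner corners of the boundary cells of $R$ have at least two bonds. Lemma~\ref{Lloose} therefore gives:
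\begin{itemize}
\item[$(**)$] Every particle adjacent to $Z$ has type 1. It has at least two bonds, unless it is a corner of a cell that precedes $c$.
\end{itemize}

Put $c_i^s=c+(i-1,-s)$ and $v_i^s=c_i^s+(\frac12,-\frac12)$. Consider the first occupied site of the path $c_1^0,v_1^0,c_2^0,v_2^0,\dots$. It is not a cell $c_i^0$, since the northern corners of that cell carry type 1 and its south-west corner is empty, contrary to $(**)$. So it is $v_k^0$ for some $k\ge2$. Let $r\ge0$ be maximal such that the sites $c_i^s$ $(1\le i\le k,\ 0\le s\le r)$ and $v_i^s$ $(1\le i<k,\ 0\le s<r)$ are all empty.

By induction on $s\le r$, the site $v_k^s$ carries type 1, and if $v_{k-1}^s$ is empty, then $c_{k+1}^s$ and $c_{k+1}^{s+1}$ carry type 2. Indeed, in that case neither western neighbor of $v_k^s$ carries type 2, so by $(**)$ both eastern neighbors do. For $s<r$, the site $v_k^{s+1}$ is then adjacent to $Z$ and to type 2, so it carries type 1.

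Suppose that $v_1^r,\dots,v_{k-1}^r$ are empty. Then some $c_i^{r+1}$ with $i\le k$ is occupied. By $(**)$ it carries type 1 and its two southern corners carry type 2. The same then holds for $c_{i+1}^{r+1},\dots,c_k^{r+1}$. The particle at $v_k^{r+1}$ has the neighbor $c_{k+1}^{r+1}$ of its own type. So it forms a loose pair with $c_k^{r+1}$, which is impossible.

Hence some $v_i^r$ with $i<k$ is occupied, and $r\ge1$. Propagating in the same way, we find that all $g_i=v_i^r$ $(1\le i<k)$ carry type 1 and all $f_i=c_i^{r+1}$ $(1\le i\le k)$ carry type 2. Move the particles
\[
f_k,\ g_{k-1},\ f_{k-1},\ \dots,\ g_1,\ f_1\qquad\text{to}\qquad c_1^0,\ v_1^0,\ c_2^0,\ \dots,\ v_{k-1}^0,\ c_k^0,
\]
in this order. The first particle begins with a jump to $c_k^r$ using $c_{k-1}^r$. The last one ends with a jump from $c_k^1$ using $c_{k-1}^1$. All other motion is by walking. The route goes east through the vacated $g_i$, north through the last column, and west through the unfilled $v_i^0$.

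After $j$ pairs have moved, at most $4j+1$ bonds have been lost and $4j$ created. During a walk the net loss is at most $4$. It is at most $2$ just after the first jump and just before the last jump, and at most $0$ at the end. By Lemma~\ref{LB}, applied backwards for the last jump, the level is at most $H_0+4U$. So we have reached a trap in which $c$ is complete.

If the $f_i$ lie in the bottom row of $R$, then the particle at $v_1^{r+1}$ is now free and outer, contrary to Lemma~\ref{LD}(b). Otherwise the new trap is framed and has a longer initial segment. Both are impossible, so $\xi\in\boxplus$. This proves Theorem~\ref{T1}. \qed

\section{Proof of Theorem~\ref{T2}: lower bound on $\Vs$}\label{s:low}

Put
\[
K_-=\min\{4U+2\theta,\;3U+5\Da+4\ep\},
\]
which is the minimum in Theorem~\ref{T2}. Section~\ref{s:conf} shows that defects of energy below $K_-$ cannot travel through a checkerboard. Section~\ref{s:box} deduces that a wrong particle at the center of the box cannot be reached.

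\subsection{Confinement of defects}\label{s:conf}

Consider a checkerboard on the whole plane. Call its sites of type 2 \emph{cells} and its sites of type 1 \emph{vertices}. A \emph{defect} of a configuration is a site where it differs from the checkerboard.

Suppose there are finitely many defects. Let $m$ and $m-q$ be the deficits of particles of type 2 and type 1. The number of empty sites is $\nu=2m-q$. These three numbers are conserved by hops. Let $M$ be the total number of bonds that the particles of type 2 lack for being saturated. The energy relative to the checkerboard is
\begin{equation}\label{E}
E=UM+q\Da+m\ep=(U-\delta)M+\delta(M+q)+\tfrac12\nu\ep .
\end{equation}

For a finite set $X$ of sites, let $X_c$ be its cells and $X_v$ its vertices. Let $N(\cdot)$ denote the set of neighbors, and put $f(X)=|X_c\cup N(X_v)|-|X_v|$. Let $D$ be the set of defects and $D'$ the set of occupied defects. Then $q=|D_c|-|D_v|+|D'_c|-|D'_v|$. Moreover, $M$ counts the edges from $D_v$ to cells outside $D$, plus the edges from $D'_v$ to cells outside $D'$. Hence
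\begin{equation}\label{Mq}
M+q\ge f(D)+f(D').
\end{equation}
If a non-empty set $Y$ on one sublattice meets $i$ rows and $j$ columns, then
\begin{equation}\label{iso}
|N(Y)|-|Y|\ge i+j+1 .
\end{equation}
Indeed, $N(Y)$ is a translate of $Y+\{0,1\}^2$. The horizontal doubling adds at least $i$ sites, and the vertical one at least $j+1$. In particular, $f(X)\ge3,4,5$ when $|X_v|\ge1,2,3$, respectively.

\begin{lemma}\label{Lconf}
Along a path of hops on which $E<K_-$, no defect appears more than two units beyond any side of the rectangle circumscribing the initial defects.
\end{lemma}

\begin{proof}
Let $\rho$ be the first row of cells above all initial defects. It suffices to show that the next row of cells never changes. Suppose it does. Before that, at some first time, a site above $\rho$ changes, by a hop into an empty cell of $\rho$. Consider the last earlier time at which $\rho$ has no defect. In the next hop, a particle of type 2 moves from a cell $w\in\rho$ to a vertex $x$ below it. Up to reflection, name the sites as follows:
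\[
\begin{array}{ccccc}
w'&&w&&w''\\ &x&&x'&\\ y&&z&&u
\end{array}
\]
Now $x$ and $w'$ both carry type 2 and $w$ is empty. So $M\ge3$, and $M+q\ge6$ by \eqref{Mq}. Let $M^*$ be the maximum of $M$ on the path.

\step{Case $M^*\ge4$.}
If $\nu\ge2$, then \eqref{E} gives $E\ge4U+2\delta+\ep=4U+2\theta$ at some time. If $\nu=1$, the next hop fills $w$. It does not come from $x$, by our choice of time. So two vertices are then defects, and $M^*+q\ge7$. Hence $E\ge4U+3\delta+\frac12\ep\ge4U+2\theta$ at some time. Both contradict $E<K_-$.

\step{Case $M^*=3$.}
We use the following observation.
\begin{itemize}
\item[$(\dagger)$] Suppose that a particle of type 2 has just left a cell $s$, and that some two particles of type 2 are adjacent. This accounts for all three missing bonds. So no particle of type 2 can move until $s$ is refilled. Either the same particle returns, or type 1 enters $s$ from a vertex with at most one neighbor of type 2.
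\end{itemize}
Apply this with $s=w$. The particle does not return, and the northern corners of $w$ have two neighbors of type 2. So $w$ is refilled from $x'$. At that moment $x$ and $x'$ are defects, the cells $w,y,z,u$ lack type 2, and $w',w''$ carry type 2.

The set $Y=D'_v\setminus\{x\}$ consists of saturated particles, so it lies below the row of $y,z,u$. Therefore
\[
m=|D_c|-|D'_v|\ge|N(Y)\cup\{y,z,u\}|-|Y| .
\]
The right-hand side is $3$ if $Y=\emptyset$. It is at least $4$ otherwise: for $|Y|=1$ because a vertex cannot be adjacent to three cells in a row, and for $|Y|\ge2$ by \eqref{iso}.

Suppose that $m\ge4$. If $Y\ne\emptyset$, then $f(D),f(D')\ge4$. If $Y=\emptyset$, then $D_c$ has a fifth cell, which is outside $N(\{x,x'\})$. In that case $f(D)\ge5$, whether or not $D_v$ has a third vertex, and $f(D')\ge3$. Either way $q\ge5$, so $E\ge3U+5\Da+4\ep$, a contradiction.

Thus $m=3$. The only vertex of type 2 is $x$, and the \emph{holes}, by which we mean the cells lacking type 2, are exactly $w,y,z,u$. Call this arrangement of the particles of type 2 $T_1$. Let $T_0$ and $T_2$ be the arrangements with no vertex of type 2 and with holes $\{y,z,u\}$ and $\{y,w,u\}$. We follow the arrangements, up to the reflections in the row and in the column of $z$.

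In $T_0$ or $T_2$, a particle of type 2 can hop only to a vertex adjacent to two holes. This either gives $T_1$ or is the hop $w'\to x$. In the latter case no other corner of $w'$ is adjacent to three holes, so by $(\dagger)$ the hop must be undone.

In $T_1$, an empty site has at most one neighbor of type 2. Whenever $T_1$ is entered, $y$ carries type 1. That particle cannot leave, because the corners of $y$ other than $x$ have at least two neighbors of type 2. So the only hops of type 2 are $x\to w$, $x\to z$ and $w''\to x'$. The first two give $T_0$ and $T_2$. The third must be undone, by $(\dagger)$.

Hence no cell above $\rho$ ever loses its particle, which is the final contradiction.
\end{proof}

\subsection{A deep well}\label{s:box}

Let $\pi\in\boxplus$ be the checkerboard on $S_+$, and take defects relative to $\pi$. Call a path \emph{low} if its level is below $H(\pi)+K_-$. The \emph{depth} of a site is its distance to the complement of $S_+$. In this subsection, ``bounded'' means bounded uniformly in large $L$, for fixed parameters.

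\begin{lemma}\label{Ldepth}
On a low path starting from $\pi$, the depth of the defects is bounded.
\end{lemma}

\begin{proof}
We first bound the number of defects. The energy is linear in $(U,\Da,\Db)$, and for large $L$ the configuration $\pi$ minimizes it throughout a fixed neighborhood of our parameters. So on a low path the numbers $n_1,n_2,n_b$ differ from their values in $\pi$ by a bounded amount. In particular, $M=4n_2-n_b$ is bounded.

Let $Y_+$ be the set of particles of type 2 on the sublattice that they occupy in $\pi$, and $Y_-$ the set of the others. Every neighbor of a particle of type 2 carries type 1 or accounts for a missing bond. So \eqref{iso} gives
\[
2\sqrt{|Y_+|}+2\sqrt{|Y_-|}\le n_1+M-n_2\le 2L+O(1),\qquad |Y_+|+|Y_-|\ge L^2-O(1).
\]
Hence the smaller of $|Y_\pm|$ is bounded. As $|Y_-|$ starts at $0$ and changes by at most one per move, $|Y_-|$ is bounded. Particles of $Y_+$ outside $S_+$ are not saturated, so all but a bounded number of the cells of $S_+$ are complete. Together with the bounds on $n_1$ and $n_2$, this bounds the number of defects.

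It remains to prove the following, with $R_0=0$, $G_n=R_{n-1}+5$ and $R_n=nG_n$. If a low path never has more than $n$ defects, and the initial ones have depth at most $h\ge0$, then all defects have depth at most $h+R_n$.

We use induction on $n$. Suppose that at some time a defect is deeper than $h+R_n$. Then there is an $h'\ge h$ such that no defect has its depth in $(h',h'+G_n]$ and some defect is deeper. This splits the defects into a shallow and a deep group. Run the path backwards from this time.

While the groups are separated, each move affects only one of them. The excess energy is the sum of their two contributions, and both are non-negative because $\pi$ is stable. So Lemma~\ref{Lconf} keeps the deep group at depth larger than $h'+G_n-2$. This group never disappears, since a perfect checkerboard allows no hop. Hence the shallow group has at most $n-1$ defects, and by induction it stays at depth at most $h'+R_{n-1}$. The groups thus remain separated up to the start of the path. So some initial defect is deeper than $h$, a contradiction.
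\end{proof}

Let $\eta$ be obtained from $\pi$ by replacing a central particle of type 2 by a particle of type 1. Suppose that $V_\eta<K_-$, and take a path of level below $H(\eta)+K_-$ to a lower energy.

As long as the central site and its four neighbors are unchanged, putting type 2 back at the center turns this path into a low path from $\pi$. It lowers all energies by $H(\eta)-H(\pi)$, so during this stage the energy of the original path is at least $H(\eta)$. Hence one of the five sites must eventually change. Just before that, the low path has an empty site at distance at most $1$ from the central site. For large $L$ this contradicts Lemma~\ref{Ldepth}. So $V_\eta\ge K_-$, which proves Theorem~\ref{T2}. \qed

\section{Proof of Theorem~\ref{T3}: octagonal droplets}\label{s:oct}

Assume \eqref{O}, so that $U<\Da<\delta<2U<\Db<3U$. Section~\ref{s:single} shows that a single site can be changed at bounded cost, and Section~\ref{s:relax} lets the two parities overlap. Section~\ref{s:shape} shows that the droplets in a deep well are octagons. Sections~\ref{s:chain}--\ref{s:move} show that there is only one of them. All constants are absolute, and $\kappa$ is chosen last.

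\subsection{Changing a single site}\label{s:single}

\begin{lemma}\label{Lsingle}
There is a $C_1$ such that $\Phi(\xi,\xi')\le H(\xi)+C_1U$ whenever $\xi$ and $\xi'$ differ at one site.
\end{lemma}

\begin{proof}
Consider a $7\times7$ block of the original lattice that lies in $\Lambda$ and contains an empty site. In the sliding puzzle on this block, all even permutations of the pieces can be realized \cite{W}. Since two pieces are identical, every rearrangement of the block is possible, and its barrier is $O(U)$. If the block sticks out of $\Lambda$, we can instead empty and refill a bounded neighborhood from $\partial^-\Lambda$.

It suffices to treat $\xi'=\xi-x$. Take a shortest lattice path from $\partial^-\Lambda$ to $x$, and suppose first that no particle on it before $x$ is free. At or next to each occupied site of the path there is a particle of type $\xi(x)$. This gives sites $y_1,\dots,y_k=x$. We go from $\xi$ to $\xi-y_1$, and from $\xi-y_i$ to $\xi-y_{i+1}$, by at most two block rearrangements and one walk along an empty stretch of the path. The level is $H(\xi)+O(U)$.

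Apply this repeatedly to the free particle closest to $\partial^-\Lambda$. It joins $\xi$, at level $H(\xi)+O(U)$, to the configuration $\xi^\circ$ obtained by removing all free particles. For general $x$, pass through $\xi,\ \xi^\circ,\ \xi^\circ-x,\ (\xi-x)^\circ,\ \xi-x$.
\end{proof}

\subsection{Overlapping pairs}\label{s:relax}

For each \emph{parity} $\pm$, give every site the type that it has in the periodic extension of the checkerboard on $S_\pm$. For $A\subset\Lambda^-$, let $H_\pm(A)$ be the energy of this checkerboard restricted to $A$, and put $F_\pm(A)=H_\pm(A)+\frac12\ep|A|$. Then $F_\pm(A)$ is a sum over the edges leaving $A$. An edge has weight $\delta/4$ or $U-\delta/4$, according to whether its endpoint in $A$ has type 1 or 2. In particular, $F_\pm$ is submodular.

A configuration in $\Lambda^-$ is a pair $(A,B)$ of disjoint sets, one for each parity. We extend the energy to arbitrary pairs by
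\begin{equation}
\cE(A,B)=F_+(A)+F_-(B)-\tfrac12\ep|A\cup B|=H_+(A)+H_-(B)+\tfrac12\ep|A\cap B| .
\end{equation}
The \emph{resolutions} of $(A,B)$ are the configurations $(A,B\setminus A)$ and $(A\setminus B,B)$. Checking edge by edge gives
\begin{equation}\label{res}
\cE(A,B\setminus A)+\cE(A\setminus B,B)=2\cE(A,B)-U\,e(A,B),
\end{equation}
where $e(A,B)$ is the number of edges between $A\cap B$ and the complement of $A\cup B$.

Let $\eta\ne\Box$ have $V_\eta>CU$, and put $H_0=H(\eta)$. A pair is \emph{tight} if $\cE=H_0$ and both resolutions have energy $H_0$ and stability level larger than $CU$. So $\eta$ is tight, resolutions of tight pairs are tight, and tight pairs have $e(A,B)=0$.

An \emph{octagon} is a convex polygon, possibly degenerate, whose sides are parallel to the axes (\emph{even} sides) or to the diagonals (\emph{odd} sides). We identify it with the set of its sites. A modification of a pair is \emph{small} if it affects only sites within distance $r$ of the boundaries of at most four octagons. The constant $r$ is fixed in Lemma~\ref{Loct}.

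\begin{lemma}\label{Lsmall}
If $C$ is large enough in terms of $r$, then a small modification of a tight pair has $\cE\ge H_0$, and it is tight when $\cE=H_0$.
\end{lemma}

\begin{proof}
First consider a sequence of single-site changes of a tight pair along which $\cE\le H_0+bU$, where $C\ge2b+C_1$. Each resolution changes at one site at most per step. By induction, using Lemma~\ref{Lsingle} and \eqref{res}, both resolutions are reached at level at most $H_0+CU$ and have their energies in $[H_0,H_0+2bU]$. So $\cE\ge H_0$ along the sequence, and the pair is tight when equality holds.

Now order the sites of a small modification by the value of $u_1+3u_2$. For an interval $I$ of this order, let $g(I)$ be the change in $\cE$ when only the sites of $I$ are modified. The number of edges between consecutive intervals is bounded in terms of $r$. So $|g(I\cup I')-g(I)-g(I')|\le bU$ for consecutive $I,I'$ and a suitable $b=b(r)$.

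We use induction on $|I|$. Suppose that $g(I)\le0$ and that $g\ge0$ on all shorter intervals. Then $g\le bU$ on every initial part of $I$. By the first paragraph, $g(I)=0$ and the resulting pair is tight.
\end{proof}

\subsection{The shape of the droplets}\label{s:shape}

Adding a site of type $t$ with $k$ neighbors in $A$ changes $\cE$ by at most $\Delta_t+\frac12\ep-kU$. Removing such a site changes it by at most $kU-\Delta_t$. Hence, in a tight pair:
\begin{itemize}
\item[$(\ddagger)$] A site of $\Lambda^-$ of type $t$ belongs to $A$ if and only if it has at least $t+1$ neighbors in $A$. The same holds for $B$.
\end{itemize}
In particular, $A\subset S_+$ and $B\subset S_-$. Call $A$ \emph{closed} if no two adjacent sites of $S_+\setminus A$ have, together, three or more neighbors in $A$, and likewise for $B$. Adding such a \emph{dimer} does not increase $F_\pm$.

Among the tight disjoint pairs, choose $(A,B_0)$ with $(|A|,|B_0|)$ lexicographically maximal. Then $|A|$ is maximal among all tight pairs, so $A$ is closed. Add dimers to $B_0$ until it becomes a closed set $B$. By Lemma~\ref{Lsmall}, $\cE$ stays equal to $H_0$. So each added dimer lies in $A$, the pair $(A,B)$ is tight, and $B\setminus A=B_0$.

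For an octagon $O$ with vertices on sites of type 1, let $n_e$ and $n_o$ be the total numbers of steps $(\pm1,0),(0,\pm1)$ and of steps $(\pm1,\pm1)$ on its boundary. Counting sites and bonds with Pick's formula gives
\begin{equation}\label{pick}
F_\pm(O)=\delta+\tfrac12\delta n_e+Un_o,\qquad
H_\pm(O)=\Da+\tfrac12\Da n_e+(U-\tfrac12\ep)n_o-\ep\,{\rm area}(O).
\end{equation}
Since $U<\delta<2U$, the function $F_\pm-\delta$ is the perimeter in a norm, and it is strictly increasing under inclusion of such octagons.

\begin{lemma}\label{Loct}
Let $\lambda$ be any constant. If $\kappa$ is small enough, then:\\
(a) The connected components of $A$ and $B$ are octagons with vertices of type 1 and eight sides of length at least $\lambda$.\\
(b) Two components of the same parity are at distance more than $20$.\\
(c) If components $O\subset A$ and $O'\subset B$ have a common site, then there is a vertex $z$ of $O$ with the following property. Let $e,e'$ be the vectors from $z$ to the next site on its odd and on its even side, and give $z+\alpha e+\beta e'$ the coordinates $(\alpha,\beta)$. Then
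\[
O\cap O'=[0,\alpha_0]\times[0,\beta_0],\qquad O'\subset\{\alpha\le\alpha_0,\ \beta\le\beta_0\},
\]
with $\alpha_0$ odd.\\
(d) Every side has a part of length at least $\lambda$ outside these intersections.
\end{lemma}

\begin{proof}
(a) In the original coordinates, draw a unit square around each site of $A$. Consider a site outside $A$ with two neighbors in $A$ at a right angle. By $(\ddagger)$ it has type 2, and its other two neighbors are outside $A$. Since $A$ is closed, these two have no neighbor in $A$. It follows that squares never touch only at a corner, because one of them would be isolated. It also follows that every concave corner of the boundary lies between two convex corners at distance $1$.

So each boundary curve consists of straight pieces and of unit staircases that turn by $90^\circ$ in the convex direction. Therefore there are no holes, and each component is an octagon. Its vertices have type 1 by $(\ddagger)$. The same holds for $B$.

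Removing an odd side lowers $F_\pm$ by at least $\delta-U$. An even side with $n+1$ sites is followed by a row of $n+2$ sites, and removing both rows lowers $F_\pm$ by at least $2U-\delta$. By Lemma~\ref{Lsmall} and \eqref{O}, each of these removed sets has at least $2/\kappa$ sites outside the set of the other parity. Hence all sides are long.

If an octagon of the other parity contains a segment of an even side, then it also contains the sites of the second row along that segment. So no side is contained in such an octagon, and (d) will follow from (c).

(b) Every point of an octagon with sides at least $\lambda$ is the apex of a sector of angle $135^\circ$ and radius $\lambda/4$ that lies in the octagon and is bounded by an even and an odd direction. Suppose that two components $O_1,O_2$ of $A$ come within distance $20$. Since $135+135+180>360$, they do so far from the walls.

Let $Q$ be a square of side $2\varrho$ around that place, with vertices of type 1, where $\varrho\ll\lambda$. By \eqref{pick} and monotonicity, $F_+(O_i\cap Q)\ge(2\delta+U)\varrho-O(U)$, whereas $F_+(Q)=4\delta\varrho+\delta$. By submodularity,
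\[
F_+(A\cup Q)-F_+(A)\le F_+(Q)-F_+(A\cap Q)\le-2U\varrho+O(U).
\]
This is negative for a large constant $\varrho$, contrary to Lemma~\ref{Lsmall} with $r=4\varrho$. The same argument applies to $B$.

(c) Consider the first dimer in $O\cap O'$ that was added to $B_0$. It has three neighbors outside $O$, so it contains a vertex $z$ of $O$. In the coordinates $(\alpha,\beta)$, neighbors differ by $\pm(1,0)$ or $\pm(1,1)$. Octagons are cut out by the linear forms $\pm\alpha$, $\pm\beta$, $\pm(\alpha-\beta)$, $\pm(\alpha-2\beta)$, and $O\subset\{\alpha,\beta\ge0\}$.

Let $(\alpha_0,0)$ and $(0,\beta_0)$ be the last sites of $O'$ on the two sides of $O$ at $z$. They are not the far endpoints of these sides. None of the eight forms is positive on both $e$ and $e'$. So the box $[0,\alpha_0]\times[0,\beta_0]$ lies in both octagons. Since $e(A,B)=0$, the sites $(\alpha_0-1,-1)$ and $(-1,\beta_0)$ lie in $O'\setminus O$.

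A constraint of $O'$ that excludes $(\alpha_0+1,0)$ is therefore $\alpha\le\alpha_0$ or $\alpha-\beta\le\alpha_0$. In the second case, $(\alpha_0-1,-1)$ has at most two neighbors in $B\setminus A$, and $(\alpha_0+1,0)$ has at most two neighbors in $A\setminus B$. By $(\ddagger)$ for the two resolutions, each of them has type 1 for its own parity. This is impossible, because they lie on the same sublattice.

Similarly, a constraint that excludes $(0,\beta_0+1)$ is $\beta\le\beta_0$ or $2\beta-\alpha\le2\beta_0+1$. In the second case, $(-1,\beta_0)$ has at most one neighbor in $B\setminus A$, contrary to $(\ddagger)$.

So $O'\subset\{\alpha\le\alpha_0,\beta\le\beta_0\}$. Thus $(\alpha_0,\beta_0)$ is a vertex of $O'$. It lies on the other sublattice than $z$, so $\alpha_0$ is odd.
\end{proof}

From now on, ``octagon'' means a component of $A$ or $B$. Two octagons of opposite parity are \emph{in contact} if their distance is at most $5$. To each contact we attach a pair of opposite \emph{contact sides}, one of each octagon.

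If the octagons overlap, these are the odd sides at $z$ and at $(\alpha_0,\beta_0)$. If they have no common site, then they are disjoint as polygons. Indeed, two non-parallel sides cross at a site, unless both are even, and then a site at distance $\frac12$ from the crossing is common. In this case we choose opposite sides whose lines bound a separating strip.

A \emph{wall side} is an even side at distance less than $2$ from the corresponding wall. It is never a contact side, since an octagon beyond it would be too thin. Contact sides and wall sides are called \emph{blocked}.

Number the sides of an octagon cyclically, so that even sides have even numbers. Let $h_j$ be the maximum on the octagon of the form $\pm u_1$, $\pm u_2$ or $\pm u_1\pm u_2$ belonging to side $j$. A \emph{displacement} replaces $h_j$ by $h_j+tf_j$, with $t=\pm1$ and small integers $f_j$. The number of steps on side $j$ is $h_{j-1}+h_{j+1}-2h_j$ for even $j$, and $h_{j-1}+h_{j+1}-h_j$ for odd $j$. So by \eqref{pick}, the second difference in $t$ of $H_\pm$ is $-\ep J(f)$, where
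\begin{equation}\label{J}
J(f)=2\sum_j f_jf_{j+1}-2\sum_{j\ \rm even}f_j^2-\sum_{j\ \rm odd}f_j^2 .
\end{equation}
An overlap has $2pp'$ sites, where $p=(\alpha_0+1)/2\ge1$ and $p'=\beta_0+1\ge1$. Suppose that a displacement increases the sum of the two even support numbers involved by $t\dot p$, and the sum of the two odd ones by $t\dot p'$. If $|\dot p|,|\dot p'|\le1$, then the new overlap has at most $2(p+t\dot p)(p'+t\dot p')$ sites. Disjoint octagons in contact stay disjoint if the sum of the support numbers of their contact sides is kept fixed.

All displacements below meet these conditions. They stay inside $\Lambda^-$ and move no point by more than $2$, so they create no other intersections. For them,
\begin{equation}\label{second}
\cE_{t=1}+\cE_{t=-1}-2H_0\le\ep\Big[-\sum_{\rm octagons}J(f)+2\sum_{\rm overlaps}\dot p\,\dot p'\Big].
\end{equation}
If at most four octagons move and the right-hand side is at most $0$, then both displaced pairs are tight, by Lemma~\ref{Lsmall}.

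\begin{lemma}\label{Lthree}
No octagon has three consecutive sides that are not blocked.
\end{lemma}

\begin{proof}
Otherwise, displace these sides by $(1,1,1)$ if the middle one is even, and by $(1,2,1)$ if it is odd. Then $J=0$, and $\dot p'=0$ for every overlap. So the outward displacement is tight. It increases $F_\pm$, and therefore it enlarges $A\cup B$. This contradicts the maximality of $(|A|,|B_0|)$.
\end{proof}

\subsection{A short chain of contacts}\label{s:chain}

To each of the two ends of a blocked side, assign the number $\tau$ of $45^\circ$ turns to the next blocked side in that direction. By Lemma~\ref{Lthree}, $\tau\in\{1,2,3\}$. A \emph{chain} is a connected component of the graph whose vertices are the contact sides and whose edges are the contacts. Its sides are parallel, and it contains at most one side of each octagon.

\begin{lemma}\label{Lchain}
If there is a contact, then there is a chain with $k\le3$ contacts such that
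\begin{equation}\label{good}
\sum_{\text{ends of its sides}}(\tau-2)\ge4(k-1).
\end{equation}
\end{lemma}

\begin{proof}
Let there be $n$ octagons, $n_c$ contacts and $n_w$ wall sides. Form a graph with a vertex for each octagon and a vertex $\infty$. Draw an edge for each contact, and an edge to $\infty$ for each wall side.

This graph is planar. To see this, trim overlapping octagons along the line through $(\alpha_0,0)$ and $(0,\beta_0)$. The trimmed octagons are convex, have disjoint interiors and, by Lemma~\ref{Loct}(d), still contain the sectors of angle $135^\circ$. Join disjoint octagons in contact by a shortest segment. For each wall side, draw a segment of length $2$, perpendicular to the wall, through the middle of the trimmed side. By Lemma~\ref{Loct}(b), no three octagons come close to a common point. By the sector argument, neither do two trimmed octagons and a wall. So the segments meet neither each other nor any further octagon.

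Faces not incident to $\infty$ have degree at least $4$, by parity. Let $F_3$ and $F_2$ be the numbers of faces of degree $3$ and $2$. Euler's formula gives
\[
2(n_c+n_w)\le4n-4+F_3+2F_2 .
\]
On each octagon the values of $\tau$ add up to $16$. Write $k$ and $s$ for the numbers of contacts and sides of a chain. Then
\begin{align*}
\Sigma:=\sum_{\rm chains}\Big[\sum_{\rm ends}(\tau-2)-4(2k-s)\Big]
&=16n-8n_c-4n_w-\sum_{\rm wall\ ends}(\tau-2)\\
&\ge16+4n_w-4F_3-8F_2-\sum_{\rm wall\ ends}(\tau-2).
\end{align*}

We show that $\Sigma\ge0$. This is clear if $n_w=0$. Otherwise the wall segments cut the boundary of the box into $n_w$ gaps. Suppose that a gap contains $j$ corners of the box and is faced by ends with values $\tau,\tau'$. It contributes $4+4j-(\tau+\tau'-4)$ to the last expression, minus $4$ if it belongs to a face of degree $3$, and minus $8$ if it belongs to a face of degree $2$. Since $\tau+\tau'\le6$, and a face of degree $2$ has $j\ge1$, only two cases need attention.

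For degree $2$ and $j=1$, one octagon has wall sides on two adjacent walls, so $\tau,\tau'\le2$.

For degree $3$ and $j=0$, say that $O$ and $O'$ are in contact and have wall sides on the north wall, with $O$ to the west. The trimmed octagons are separated by a line. Its normal is that of the contact side of $O$ or, for an overlap, lies between that normal and an adjacent even one. The inner endpoints of the two wall segments have the same height, so the normal has a positive eastward component. Hence the contact side of $O$ faces north-east, east or south-east, and that of $O'$ faces the opposite way. This gives $\tau+\tau'\le4$.

So every gap contributes at least $0$, and $\Sigma\ge0$. Since $s\le k+1$, some chain satisfies \eqref{good}. The left-hand side of \eqref{good} is at most $2(k+1)$, so $k\le3$.
\end{proof}

\subsection{Moving a chain}\label{s:move}

\begin{lemma}\label{Lnocontact}
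There is no contact.
\end{lemma}

\begin{proof}
Take the chain of Lemma~\ref{Lchain}, which involves at most four octagons. For $t=1$, displace those in $A$ outwards and those in $B$ inwards. At each end of a side of the chain, use the following \emph{profile} for that side and the next two sides:
\[
\begin{array}{c|ccc|c}
&\tau=1&\tau=2&\tau=3&\text{contribution to }J\\ \hline
\text{even chain}&(1,0,0)&(1,1,0)&(1,2,1)&\tau-2\\
\text{odd chain}&(2,0,0)&(2,1,0)&(2,2,2)&2(\tau-2)
\end{array}
\]
The last column follows from \eqref{J}, with the square term of the side of the chain shared between its two ends. By \eqref{good}, $\sum J\ge0$.

The two sides of a contact in the chain move together, and no other blocked side moves. So $\dot p'=0$ for all overlaps. For an overlap outside the chain, the two even sides move by at most $1$, one outwards and one inwards, so $|\dot p|\le1$. An overlap in the chain occurs only if the chain is odd. Then $|\dot p|=|\tau-\tau'|$, where $\tau,\tau'$ belong to the two ends at the overlap. Thus \eqref{second} applies, with a right-hand side at most $0$, unless $\{\tau,\tau'\}=\{1,3\}$ for some overlap in the chain.

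In that exceptional case, suppose first that no end has $\tau=2$. Then halving all profiles gives $|\dot p|\le1$ and keeps $\sum J\ge0$.

Suppose next that some end has $\tau=2$. Then the left-hand side of \eqref{good} is at most $2(k+1)-3$. So $k=1$, and both remaining ends have $\tau\ge2$. On the octagon with $\tau=3$ at the overlap, use $(1,1,1)$ at that end and $(1,0,0)$ at the other. This gives $J=0$. On the second octagon, use $(2,0,0)$ at the overlap and $(2,1,0)$ at the other end. This gives $J=-2$. Now $\dot p=-\dot p'=\pm1$ for the overlap in the chain, and the right-hand side of \eqref{second} is $\ep(2-2)=0$.

In every case the pair at $t=1$ is tight and has a larger $A$, a contradiction.
\end{proof}

We can now finish the proof. By Lemmas~\ref{Lthree} and \ref{Lnocontact}, every octagon has four wall sides. Suppose there were two octagons. A west--east crossing of the box through one of them meets a north--south crossing through the other. So both would be close to the same point of a wall, which the sector argument excludes. Hence there is exactly one octagon.

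If one of its even sides were at distance at least $1$ from its wall, the displacement $(1,1,1)$ of Lemma~\ref{Lthree} would still fit and give a contradiction. So the octagon is $S_\pm$ with its corners cut off at some depths $m_1,\dots,m_4$. By \eqref{pick},
\[
H_0=H(\boxplus)+\sum_{i=1}^4 g(m_i),\qquad g(m)=\tfrac12\ep\,m(m-1)-(\Da-U)m .
\]
Changing one $m_i$ by $\pm1$ is a small modification, and $g$ is convex. So each $m_i$ minimizes $g$ over the integers. The smallest minimizer is $\lceil(\Da-U)/\ep\rceil$.

Thus all $\eta\ne\Box$ with $V_\eta>CU$ have the same energy $H(\boxplus)+4\min g$. The stable configurations are among them, because $L>2\ls$ gives $H(\boxplus)<0$. Hence all of them are stable, which proves $\Vs\le CU$ and the last statement of the theorem.

Finally, $n$ particles lack at least $4\sqrt n$ bonds for being saturated, counted particle by particle. So their energy is at least $\delta\sqrt n-\frac12\ep n\ge U\sqrt n-\frac12\ep n$. A path from $\Box$ to a negative energy therefore passes through $n=\lfloor U/\ep\rfloor^2$, where the energy is at least $U^2/(2\ep)-\ep/2$. Since $\ep\le\kappa U$, this exceeds $CU$ for small $\kappa$. This proves Theorem~\ref{T3}. \qed

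\end{document}
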